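\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\pr}{\mathsf{Pr}}
\DeclareMathOperator*{\ex}{\mathsf{E}}
\newcommand{\dnf}{\ensuremath{\mathsf{DNF}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

\title{DNF Sparsification from a Single Greedy Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Meka and Reingold proved that every width-$w$ \dnf\ formula can be
sandwiched, with error $\eps$, between two width-$w$ \dnf s with
$(w\log(1/\eps))^{O(w)}$ terms. We give a short proof from first principles.
Keep as many terms as possible, subject to each set of $j$ literals lying in
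at most $K^{w-j}$ of them, for a suitable $K$. The kept terms form the lower
approximator, and the sets that reach their limit form the upper one.
Bounding the error takes only Cauchy--Schwarz, the AM--GM inequality and a
union bound.
\end{abstract}

\section{Introduction}

A \dnf\ formula can be complicated in two ways: it can have many terms (large
\emph{size}), or its terms can have many literals (large \emph{width}). The
sparsification theorem of Gopalan, Meka and Reingold \cite{GMR13} says that,
up to a small error, the width controls the size. Its use in pseudorandomness
depends on the formula being approximated from both sides, in the following
sense. Throughout, $x$ is uniform in $\zo^n$, logarithms are to base $2$, and
``width $w$'' means width at most $w$.

\begin{definition}
Boolean functions $f_\ell,f_u$ are $\eps$-sandwiching approximators for $f$
if $f_\ell\le f\le f_u$ pointwise, and each of them disagrees with $f$ on at
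most an $\eps$ fraction of $\zo^n$.
\end{definition}

We give a new proof of their main theorem, with an explicit bound.

\begin{theorem}\label{th:main}
Let $w\ge1$, $0<\eps<1$ and $t=\lceil 4w\log(4w)+2\log(1/\eps)\rceil$. Every
width-$w$ \dnf\ $f$ has $\eps$-sandwiching approximators $f_\ell,f_u$ that
are width-$w$ \dnf s of size at most $(8wt)^w$.
\end{theorem}

For $\eps\le1/4$, the range in which the asymptotic bound of \cite{GMR13} is
derived, this size is $(w\log(1/\eps))^{O(w)}$. More precisely, the base
$8wt$ is $O(w^2\log(2w)+w\log(1/\eps))$, against $400w^3\log(1/\eps)$ in
\cite{GMR13}. So Theorem~\ref{th:main} can be used unchanged in the
pseudorandom generator and the counting algorithm of that paper.

The original proof shrinks $f$ step by step. Each step passes to a large
unate subformula and finds a quasi-sunflower in it by a lemma of Rossman
\cite{Ros14}, which rests on Janson's inequality. The upper approximator
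replaces the quasi-sunflower by its core. The lower approximator comes from a
separate iteration that deletes one of its terms, and is analyzed with
Kleitman's lemma. Finally, an integral estimate sums the errors of all the
steps. A recent version for biased measures \cite{Yan26} follows the same
plan.

Lovett and Zhang \cite{LZ19} found a route that avoids sunflowers, and
Lovett, Wu and Zhang \cite{LWZ21} took it to the optimal size
$(2+\frac1w\log\frac1\eps)^{O(w)}$, using an encoding argument and
hypercontractivity. These results give only the lower approximator.

\subsection{Our Approach}

We obtain both approximators from one maximal list of terms, and compare them
directly with each other. Maximality gives the sandwiching and the size
bounds at once. The error bound needs one probabilistic fact: a formula whose
terms are well spread out is almost always satisfied. We prove this with a
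second moment and a random coloring. The argument has no iteration or
induction, uses no sunflower lemma or correlation inequality, and treats
negated variables like any others. All of it is in
Section~\ref{sec:sparsify}. Section~\ref{sec:lower}, which is not needed for
Theorem~\ref{th:main}, shows that the same coloring also yields the bound of
\cite{LWZ21} in a few lines.

The ingredients have earlier sources. Fafianie and Kratsch \cite{FK15} impose
the same limits $K^{w-j}$ to construct kernels for Hitting Set, and use the
fact that the sets through a saturated core are hard to hit. Covering a
family by cores with spread links is also the idea of the spread
approximations of Kupavskii and Zakharov \cite{KZ24}. For monotone formulas,
Lemma~\ref{lem:spread} below is known: up to constants it is what Rossman's
application of Janson's inequality gives, and the count of intersecting pairs
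in our proof is the standard one from that argument. Sharper versions appear
in \cite{ALWZ21,Rao20,BCW21}, and other proofs by moments in
\cite{MNSZ22,CFMSY26}. Averaging over the classes of a random coloring is
borrowed from Bell, Chueluecha and Warnke \cite{BCW21}, who refine a step of
\cite{ALWZ21}. What is new here, to our knowledge, is the observation that a
single maximal list supplies both sides of the sandwich, and the resulting
proof.

\section{DNF Sparsification}\label{sec:sparsify}

A \emph{term} is a set of literals that does not contain both a variable and
its negation; we identify it with the conjunction of these literals.
(Contradictory conjunctions can be deleted from any formula.) A \dnf\ is the
disjunction of a list of terms. The list may have repeated entries, and we
always count terms with multiplicity. The empty term is the constant $1$, and
the empty list is the constant $0$.

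\subsection{Spread Formulas}

\begin{definition}
A \dnf\ with $m\ge1$ terms is $K$-spread if every set $R$ of literals is
contained in at most $m/K^{|R|}$ of its terms.
\end{definition}

Fix an integer $t\ge1$. Let $W$ be the random set of literals which,
independently for each variable $x_i$, contains $x_i$ with probability
$1/(2t)$, contains $\bar x_i$ with probability $1/(2t)$, and otherwise
contains neither. For any set $A$ of literals,
\begin{equation}\label{eq:W}
\pr[A\subseteq W]=(2t)^{-|A|}\ \text{ if $A$ is a term},\qquad
\pr[A\subseteq W]=0\ \text{ otherwise}.
\end{equation}
The first lemma says that a uniform assignment is at least as likely to
satisfy a formula as $t$ independent tries with $W$.

\begin{lemma}\label{lem:color}
For every \dnf\ $h$,
\[
\pr_x[h(x)=0]\ \le\ \pr_W[W\text{ contains no term of }h]^{\,t}.
\]
\end{lemma}

\begin{proof}
Color the variables independently and uniformly with $t$ colors. Let $h_j$
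consist of the terms of $h$ all of whose variables have color $j$. For a
fixed coloring, $h_1,\dots,h_t$ depend on disjoint sets of variables, and all
of them vanish when $h$ does. By independence and AM--GM,
\[
\pr_x[h(x)=0]^{1/t}\ \le\ \Big(\prod_{j=1}^t\pr_x[h_j(x)=0]\Big)^{1/t}
\ \le\ \frac1t\sum_{j=1}^t\pr_x[h_j(x)=0].
\]
Now average over the coloring. The set of literals of color $j$ that $x$
makes true is distributed as $W$, and $h_j(x)=0$ exactly when this set
contains no term of $h$. So the right side averages to
$\pr[W\text{ contains no term of }h]$.
\end{proof}

For a spread formula, each try succeeds with probability at least $1/2$.

\begin{lemma}\label{lem:spread}
If $h$ is a $4wt$-spread \dnf\ of width $w$, then $\pr_x[h(x)=0]\le2^{-t}$.
\end{lemma}

\begin{proof}
Let $h=T_1\vee\dots\vee T_m$ and
$Z=\frac1m\sum_{i}(2t)^{|T_i|}\,\mathbf 1[T_i\subseteq W]$. By \eqref{eq:W},
$\ex[Z]=1$ and
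\[
\ex[Z^2]\ \le\ \frac1{m^2}\sum_{i,j}(2t)^{|T_i\cap T_j|}
\ \le\ \frac1m\sum_i\sum_{R\subseteq T_i}\frac{(2t)^{|R|}}{(4wt)^{|R|}}
\ \le\ \Big(1+\frac1{2w}\Big)^w\ <\ 2.
\]
The second inequality groups the indices $j$ by the set $R=T_i\cap T_j$; by
spreadness, each group has at most $m/(4wt)^{|R|}$ members. Cauchy--Schwarz
gives $\pr[Z>0]\ge\ex[Z]^2/\ex[Z^2]>1/2$. Thus $W$ contains no term of $h$
with probability less than $1/2$, and Lemma~\ref{lem:color} finishes the
proof.
\end{proof}

\subsection{Sparsification using a Maximal List}

The construction is easy to picture for $w=1$. If $f$ has fewer than $K$
distinct literals, we keep it as it is. Otherwise we sandwich it between the
disjunction of $K$ of its literals and the constant $1$. In general we do the
same for all sets of literals simultaneously.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $K=4wt$. For a list of terms of $f$, with repetitions allowed, let $d(S)$
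be the number of entries that contain $S$. Choose a longest list
$T_1,\dots,T_m$ such that
\begin{equation}\label{eq:limit}
d(S)\le K^{w-|S|}\qquad\text{for every set $S$ of at most $w$ literals.}
\end{equation}
One exists, since the empty list qualifies and the case $S=\emptyset$ forces
$m\le K^w$. Call $S$ \emph{full} if equality holds in \eqref{eq:limit}, and
define
\[
f_\ell=\bigvee_{i=1}^m T_i,\qquad\qquad f_u=\bigvee_{S\text{ full}}S .
\]

\emph{Size and width.} A full set has $d(S)\ge1$, so it is a subset of some
$T_i$. Hence both formulas have width $w$ and size at most $2^wm\le(2K)^w$.

\emph{Sandwiching.} Clearly $f_\ell\le f$. Let $T$ be any term of $f$.
Appending $T$ to the list would violate \eqref{eq:limit}, and would change
only the values $d(S)$ with $S\subseteq T$, each by one. The limits are
integers, so some $S\subseteq T$ is full. Hence $f\le f_u$.

\emph{Error.} For a full set $S$, consider the formula
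\[
h_S=\bigvee_{i\,:\,S\subseteq T_i}(T_i\setminus S),
\]
which has exactly $K^{w-|S|}$ terms. If a set $R$ lies in one of these terms,
then $R$ is disjoint from $S$ and $|R\cup S|\le w$, so it lies in
$d(R\cup S)\le K^{w-|S|}/K^{|R|}$ of them. Thus $h_S$ is $K$-spread, and
$\pr_x[h_S(x)=0]\le2^{-t}$ by Lemma~\ref{lem:spread}.

If $f_u(x)=1$ and $f_\ell(x)=0$, then $x$ satisfies some full set $S$ but no
$T_i$, and so $h_S(x)=0$. By a union bound over the full sets,
\[
\pr_x[f_\ell(x)\ne f_u(x)]\ \le\ (2K)^w\,2^{-t}
\ \le\ (4w)^{2w}\,2^{-t/2}\ \le\ \eps .
\]
The second inequality uses
$2K=(4w)^2\cdot\frac t{2w}\le(4w)^2\,2^{t/(2w)}$, and the third is the choice
of $t$. Since $f$ lies between $f_\ell$ and $f_u$, each of them differs from
$f$ with probability at most $\eps$.
\end{proof}

\section{A Smaller Lower Approximator}\label{sec:lower}

When only $f_\ell$ is wanted, Lemma~\ref{lem:color} alone gives the bound of
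Lovett, Wu and Zhang. As they do, we keep the terms that are most often the
first to be satisfied. Lemma~\ref{lem:color} takes the place of
hypercontractivity, and a family of disjoint events takes the place of their
encoding.

\begin{theorem}[\cite{LWZ21}]\label{th:lower}
Let $w\ge1$, $0<\eps<1$ and $t=\lceil 2+\frac1w\log\frac1\eps\rceil$. Every
width-$w$ \dnf\ $f$ has a subformula with at most $(4t)^{2w}$ terms that
differs from $f$ with probability at most $\eps$.
\end{theorem}

\begin{proof}
Let $f=T_1\vee\dots\vee T_m$, and let $p_i$ be the probability that $T_i$ is
the first term that $x$ satisfies. Let $h_i$ have the terms
$T_j\setminus T_i$, for those $j<i$ such that $T_j\cup T_i$ is a term. Then
$p_i\le\pr_x[h_i(x)=0]$, and $h_i$ involves no variable of $T_i$. By
Lemma~\ref{lem:color}, the probability that $T_i$ is the first term contained
in $W$ is
\[
(2t)^{-|T_i|}\cdot\pr[W\text{ contains no term of }h_i]
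\ \ge\ (2t)^{-w}\,p_i^{1/t}.
\]
These events are disjoint, so $\sum_ip_i^{1/t}\le M$, where $M=(2t)^w$.

Keep the terms with $p_i\ge\theta$, where $\theta=(\eps/M)^2$. Since $t\ge2$,
the error is at most
\[
\sum_{i\,:\,p_i<\theta}p_i\ \le\ \theta^{1-1/t}M\ \le\ \theta^{1/2}M\ =\ \eps .
\]
The number of kept terms is at most
$M\theta^{-1/t}\le M^2\eps^{-2/t}\le M^2\,4^w=(4t)^{2w}$.
\end{proof}

\section{Open Problems}

For constant $\eps$, Theorem~\ref{th:lower} gives a lower approximator of
size $2^{O(w)}$, while our upper approximator has size $w^{O(w)}$. Lovett,
Solomon and Zhang \cite{LSZ19} ask for smaller upper approximators, and the
present proof does not provide them. A sharper spread lemma would not be
enough: the union bound over the full sets already requires $t\ge w$, and
hence a value of $K$ that grows at least linearly in $w$. Can the error of
$f_u$ be bounded without paying separately for each full set?

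\end{document}
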